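# Instanton moduli on $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$: singularities and components of excess dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonelli and Malaspina proved that the moduli space of stable rank two instanton bundles on $(\mathbb P^1)^3$ with $c_2=(k_1,k_2,k_3)$ has a generically smooth component of dimension $4k-3$, where $k=k_1+k_2+k_3$. We show that this component is smooth and is the whole space when some $k_i$ vanishes, but that the general situation is very different. The space is singular once all $k_i$ are large. Its dimension is always at least $\sqrt{k_1k_2k_3}/20$, so it is reducible for almost all $c_2$. The number of its components is unbounded. These phenomena already occur among bundles that are trivial on general lines and stable for every polarization.

## 1. Introduction

Let $X=\mathbb P^1\times\mathbb P^1\times\mathbb P^1$, with affine coordinates $x,y,z$. We work over $\mathbb C$ unless stated otherwise. Let $h_1,h_2,h_3$ be the standard generators of $\operatorname{Pic}X$ and put $h=h_1+h_2+h_3$, so that $\omega_X=\mathcal O(-2h)$. The three rulings by lines have classes $e_1=h_2h_3$, $e_2=h_1h_3$, $e_3=h_1h_2$.

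Throughout, $\kappa=(k_1,k_2,k_3)$ is a triple of non-negative integers, identified with the class $\sum k_ie_i$, and
$$k=k_1+k_2+k_3\ge2,\qquad P=\sqrt{k_1k_2k_3}.$$
Let $MI(\kappa)$ be the moduli scheme of rank two vector bundles $E$ that are $\mu$-stable with respect to $h$ and satisfy
$$c_1(E)=0,\qquad c_2(E)=\kappa,\qquad H^1(E(-h))=0.$$
Let $MI^\circ(\kappa)$ be the open subscheme of bundles that are trivial on a general line of each ruling.

### Previous results

The main theorem of Antonelli and Malaspina [AM1, Theorem 1.2] says that **$MI^\circ(\kappa)$ has a generically smooth irreducible component of dimension $4k-3$** for every $\kappa$.

Their recent paper [AM2] describes the 't Hooft loci $\{H^0(E(h_i))\ne0\}$, and the low-charge cases in which these bundles exhaust the moduli space. These loci can be reducible, as on the flag threefold [AMMP]. For large $k$, however, their dimension is less than $4k-3$, so they give no components of $MI(\kappa)$.

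Existence theorems for a well-behaved component on Fano threefolds of Picard number one are in [Fa, CF]. On $\mathbb P^3$ the moduli space of instanton bundles is irreducible [T] and smooth [JV]. Further components appear there when non-locally free sheaves are allowed [JMT].

To my knowledge, it was not known whether $MI(\kappa)$ is always smooth, irreducible, or of dimension $4k-3$. We show that all three properties fail.

### New results

**Theorem A.** There is an absolute constant $c\geq 1$ with the following property. For every $\kappa$ and every real number $d$ with $2k\le d\le P/20$, the scheme $MI^\circ(\kappa)$ has an irreducible component $\mathcal M$ with
$$d\le\dim\mathcal M\le cd.$$
Moreover, $\mathcal M$ meets a generically smooth component of dimension $4k-3$.

**Corollary.** The following hold for $MI^\circ(\kappa)$, and hence for $MI(\kappa)$.

1. The dimension is at least $\frac1{20}\sqrt{k_1k_2k_3}$ for every $\kappa$.
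2. If $k_1k_2k_3\ge6400\,k^2$, the space is reducible and not equidimensional. This covers a set of triples of density one.
3. If $P\ge40k$, there are more than $\log_{2c}(P/40k)$ components of pairwise different dimensions. In particular, the number of components for $\kappa=(n,n,n)$ tends to infinity with $n$.

For (1) and (2), take $d=P/20$. If $P/20<2k$, then (1) follows from [AM1] instead. For (3), take $d=2k(2c)^i$ with $i=0,1,\dots$.

**Theorem B.** If $\min k_i\ge8$ and $\max k_i\ge34$, or if $\kappa=(16,8,8)$, then $MI^\circ(\kappa)$ is singular. It has a singular point lying on a generically smooth component of dimension $4k-3$.

**Theorem C.** If $k_1k_2k_3=0$, then the whole scheme $MI(\kappa)$ is smooth, irreducible and unirational, of dimension $4k-3$.

We do not claim that the numerical thresholds are optimal.

The proofs of Theorems A and B start from an explicit family of curves $Y_t$ of degree eight. At $t=1/2$ an extra cohomology class appears on an infinitesimal neighbourhood of the curve. Pulling back by a self-map of $X$ of degree $m$ on each factor multiplies $c_2$ by $m^2$, but produces about $m^3$ copies of this class. Ferrand's doubling construction [Fe] turns these classes into actual moduli. To show that general values of $t$ give unobstructed bundles, we reduce modulo $2$, adapting an idea that Rao [R] used on $\mathbb P^3$.

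## 2. Preliminaries

A sheaf is *acyclic* if all its cohomology vanishes, including $H^0$. We write lci for local complete intersection. For $S\subset\{1,2,3\}$ put $h_S=\sum_{i\in S}h_i$. Except for statements about $MI$, Sections 2 and 3 hold over any algebraically closed field.

### Product covers

A *product cover of type $(n,r,s)$* is a map $f=f_1\times f_2\times f_3\colon X\to X$ whose factors are finite of degrees $n,r,s$. It is flat.

If $\varphi\colon\mathbb P^1\to\mathbb P^1$ has degree $m$, comparing $h^0$ and $h^1$ gives
$$\varphi_*\mathcal O(-i)=\mathcal O(-i)\oplus\mathcal O(-1)^{m-1}\qquad(i=0,1,2).$$
Put $m_S=\prod_{i\in S}(\deg f_i-1)$, so that $\sum_Sm_S=nrs$. Then
$$f_*\mathcal O=\bigoplus_S\mathcal O(-h_S)^{m_S},\qquad f_*\mathcal O(-h)=\mathcal O(-h)^{nrs},\qquad f_*\mathcal O(-2h)=\bigoplus_S\mathcal O(-2h+h_S)^{m_S}.\tag{1}$$
In particular, if $\mathcal F(-h)$ is acyclic, so is $(f^*\mathcal F)(-h)$.

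If $\mathcal F$ is a vector bundle on a Cohen–Macaulay curve in $X$, a general section of $\mathcal O(h_S)$ embeds $\mathcal F(-h_S)$ in $\mathcal F$ with cokernel of finite length. Hence
$$h^0(\mathcal F(-h_S))\le h^0(\mathcal F),\qquad h^1(\mathcal F(-h_S))\ge h^1(\mathcal F).\tag{2}$$

### Unobstructedness

The tangent space to $MI(\kappa)$ at $E$ is $H^1(\mathcal End\,E)$, and $E$ is a smooth point if $H^2(\mathcal End\,E)=0$ [HL, §4.5]. Stability, Serre duality and Riemann–Roch give
$$h^1(\mathcal End\,E)=4k-3+h^2(\mathcal End\,E).\tag{3}$$

**Lemma 2.1.** If $E\in MI(\kappa)$ and $\mathcal End\,E(-h)$ is acyclic, then $H^2(\mathcal End\,E(-h_S))=0$ for all $S$. In particular, $MI(\kappa)$ is smooth of dimension $4k-3$ at $E$.

*Proof.* Put $\mathcal F=\mathcal End\,E$ and use descending induction on $|S|$. For $i\in S$ we have the Euler sequence
$$0\to\mathcal F(-h_S-h_i)\to\mathcal F(-h_S)^2\to\mathcal F(-h_S+h_i)\to0.$$
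The $H^3$ of the first term is dual to $H^0(\mathcal F(-2h+h_S+h_i))$, which vanishes by stability. So the vanishing of $H^2$ passes from $S$ to $S\setminus\{i\}$. ∎

**Lemma 2.2** (cf. [R]). In characteristic $2$, let $E$ be a rank two bundle on $X$ with trivial determinant and with $E(-h)$ acyclic. Then $\mathcal End\,E(-h)$ is acyclic.

*Proof.* Let $\mathrm{Fr}$ be the absolute Frobenius. We have $\mathcal End\,E\cong E\otimes E$ and exact sequences
$$0\to\det E\to E\otimes E\to S^2E\to0,\qquad0\to\mathrm{Fr}^*E\to S^2E\to\det E\to0.$$
As in (1), $\mathrm{Fr}_*\mathcal O(-h)=\mathcal O(-h)^8$. Thus $(\mathrm{Fr}^*E)(-h)$ is acyclic by the projection formula. Since $\mathcal O(-h)$ is also acyclic, the claim follows. ∎

### Bundles from curves

Let $D=bh_2$ with $b\ge1$. Call an lci curve $Y\subset X$ *$D$-admissible* if
$$\omega_Y\cong\mathcal O_Y(2D-2h)\quad\text{and}\quad\mathcal O_Y(D-h)\text{ is acyclic}.$$
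The first condition is equivalent to $\det N_Y\cong\mathcal O_Y(2D)$. We will use three immediate facts.

- A disjoint union of $D$-admissible curves is $D$-admissible.
- If $Y$ is $D$-admissible and $f$ is a product cover, then $f^{-1}(Y)$ is $f^*D$-admissible.
- A smooth rational curve $R$ with $(D-h)\cdot R=-1$ is $D$-admissible.

We recall the Serre construction [H, §1]. For admissible $Y$, put $V_Y=\operatorname{Ext}^1(I_Y(D),\mathcal O(-D))$. Since $H^2(\mathcal O(-2D))=0$, there is an exact sequence
$$0\to H^1(\mathcal O(-2D))\to V_Y\to H^0(\mathcal O_Y)\to0.$$
Hence
$$\dim V_Y=h^0(\mathcal O_Y)+2b-1.\tag{4}$$
A class $\xi\in V_Y$ defines an extension
$$0\to\mathcal O(-D)\to E\to I_Y(D)\to0.\tag{5}$$
The sheaf $E$ is locally free exactly when the image of $\xi$ in $H^0(\mathcal O_Y)$ is a unit. In that case $c_1(E)=0$, $c_2(E)=[Y]$ and $E(D)|_Y\cong N_Y$.

We call $E$ *associated with $Y$* if it is locally free, fits in (5), and is trivial on a general line of each ruling.

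**Lemma 2.3.** Let $Y$ be $D$-admissible with $h_2\cdot Y>0$.

1. A general $\xi\in V_Y$ gives an associated bundle.
2. Every associated bundle $E$ is $\mu$-stable for every polarization, and $E(-h)$ is acyclic. Thus $E\in MI^\circ([Y])$.
3. For fixed $D$, the bundle $E$ determines $Y$, and determines $\xi$ up to a scalar.

*Proof.* (1) A general line of each ruling misses $Y$. On such a line of class $e_1$ or $e_3$, the sequence (5) is an extension of $\mathcal O$ by $\mathcal O$. For such a line $\ell$ of class $e_2$, the restriction $H^1(\mathcal O_X(-2D))\to H^1(\mathcal O_\ell(-2b))$ is bijective. So a general $\xi$ restricts to a general extension of $\mathcal O_\ell(b)$ by $\mathcal O_\ell(-b)$, whose middle term is trivial.

(2) The sheaves $\mathcal O(\pm D-h)$ and $\mathcal O_Y(D-h)$ are acyclic, hence so is $E(-h)$. Since $Y$ dominates the second factor, $H^0(I_Y(D))=0$, and so $H^0(E)=0$. Suppose that $\mathcal O(a_1,a_2,a_3)\to E$ is nonzero. Restriction to general lines gives $a_i\le0$ for all $i$, and the $a_i$ are not all zero. This line bundle therefore has negative degree for every polarization.

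(3) Likewise $H^0(I_Y(2D))=0$, so $h^0(E(D))=1$. The curve $Y$ is the zero scheme of this section, and the automorphisms of $I_Y$ are scalars. ∎

**Lemma 2.4.** Let $B$ be an integral Noetherian scheme. Let $\mathcal Y\subset X_B$ be a flat family whose geometric fibres $Y$ are $D$-admissible, with $h^0(\mathcal O_Y)$ constant. Then the spaces $V_Y$ form a vector bundle $V\to B$, and the extensions (5) form a flat family over $V$.

*Proof.* This is the universal extension of [L]. Let $\pi\colon X_B\to B$ be the projection. The complex $R\pi_*R\mathcal Hom(I_{\mathcal Y}(D),\mathcal O(-D))$ is perfect and commutes with base change. Its fibres have no cohomology in degrees $\le0$, so locally it is a complex of vector bundles $K^1\to K^2\to\cdots$. By (4), the first map has constant rank. Its kernel $V$ is thus a vector bundle commuting with base change. The tautological section defines the extension locally on $V$. These extensions glue because $\operatorname{Hom}(I_Y(D),\mathcal O(-D))=0$. ∎

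## 3. A family of curves of degree eight

Let $Q=\mathbb P^1\times\mathbb P^1$, with coordinates $y,z$. For $t$ with $t^3\ne t$, consider the form of bidegree $(2,2)$
$$F_t=z(1+y^2)+t\,y(1+z^2),$$
and its zero scheme $\Gamma_t\subset Q$. Put $p_0=(0,0)$, $p_\infty=(\infty,\infty)$ and $Z=\{p_0,p_\infty\}$.

The curve $\Gamma_t$ is smooth at $p_0$ and is invariant under $y\mapsto1/y$ and $z\mapsto1/z$. So it is smooth at all four points of $\{0,\infty\}^2$. It meets the ample divisor $\{y=0\}\cup\{z=0\}$ only at such points, so it is reduced. It is connected because it is ample.

Let $\Sigma\subset X$ be the surface $F_x(y,z)=0$, of class $(1,2,2)$. We identify $\Gamma_t$ with its fibre over $x=t$. The surface contains the pair of lines $L=\mathbb P^1\times Z$. Along $\mathbb P^1\times p_0$, the linear part of its equation is $x_0z+x_1y$, where $x=x_1/x_0$, and the other line is symmetric. Hence $\Sigma$ is smooth along $L$, and both lines have self-intersection $-1$.

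Define Cartier divisors on $\Sigma$ by
$$C_t=\Gamma_t+L,\qquad Y_t=\Gamma_t+2L.$$
Both are lci curves in $X$. The curve $C_t$ is reduced and connected, and $[Y_t]=(4,2,2)$. Since $\Gamma_t+L$ has degree zero on each line of $L$, we have exact sequences
$$0\to\mathcal O_L\to\mathcal O_{Y_t}\to\mathcal O_{C_t}\to0,\qquad0\to\mathcal O_{\Gamma_t}(-Z)\to\mathcal O_{C_t}\to\mathcal O_L\to0.\tag{6}$$

**Proposition 3.1.** Let $D_0=3h_2$.

1. The sheaf $\mathcal O_{C_t}(D_0-h)$ is acyclic.
2. If $4t^2=1$, then $H^1\big((\mathcal O_X/I_{C_t}^2)(2D_0-h)\big)\ne0$.
3. The curve $Y_t$ is $D_0$-admissible.
4. For a product cover $f$ of type $(n,r,s)$, we have $h^0(\mathcal O_{f^{-1}(C_t)})=1$ and $h^0(\mathcal O_{f^{-1}(Y_t)})=1+2rs$.

*Proof.* We drop the subscript $t$. For $m=1,2$, let $m\Gamma\subset Q$ be defined by $F^m$. The bundle $\mathcal O_Q(3m-1,-1)$ is acyclic. Therefore $H^1(\mathcal O_{m\Gamma}(3m-1,-1))=0$ and
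$$H^0(\mathcal O_{m\Gamma}(3m-1,-1))\cong H^1(\mathcal O_Q(m-1,-2m-1))=\langle y^jz^{-i}:0\le j<m,\ 1\le i\le2m\rangle.$$

Explicitly, for $u$ in this span, write $F^mu=u_++u_-$, where $u_+$ collects the terms with non-negative exponent of $z$. The corresponding section is $u_+$ on $\{z\ne\infty\}$ and $-u_-$ on $\{z\ne0\}$. At $p_0$ we use the frame $1$ and the coordinates $y,z$. At $p_\infty$ we use the frame $-y^{3m-1}z^{-1}$ and the coordinates $y^{-1},z^{-1}$.

(1) Take $m=1$ and $u=\alpha_1z^{-1}+\alpha_2z^{-2}$. The values of the section at $p_0$ and $p_\infty$ are the coefficients of $1$ and $y^2z^{-1}$ in $Fu$. These are $\alpha_1$ and $\alpha_2$. Evaluation on $Z$ is thus bijective, so $\mathcal O_\Gamma(2,-1)(-Z)$ is acyclic. Also $D_0-h=(-1,2,-1)$ has degree $-1$ on each line of $L$. The claim follows from (6).

(2) Take $m=2$ and $u=\sum_{i=1}^4(\alpha_i+\beta_iy)z^{-i}$. We have
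$$F^2=z^2+2ty(z+z^3)+y^2\big(2z^2+t^2(1+z^2)^2\big)+2ty^3(z+z^3)+y^4z^2.$$
The first-order jets of the section at $p_0$ and $p_\infty$ are the following coefficients of $F^2u$.

| Monomial (at $p_0$) | Coefficient | Monomial (at $p_\infty$) | Coefficient |
|---|---|---|---|
| $1$ | $\alpha_2$ | $y^5z^{-1}$ | $\beta_3$ |
| $z$ | $\alpha_1$ | $y^5z^{-2}$ | $\beta_4$ |
| $y$ | $\beta_2+2t(\alpha_1+\alpha_3)$ | $y^4z^{-1}$ | $\alpha_3+2t(\beta_2+\beta_4)$ |

Modulo the four forms in the first two rows, the remaining forms are $\beta_2+2t\alpha_3$ and $\alpha_3+2t\beta_2$. These are proportional when $4t^2=1$. In that case the map $H^0(\mathcal O_{2\Gamma}(5,-1))\to H^0(\mathcal O_Q/I_Z^2)$ is not surjective, so
$$H^1\big((I_Z^2/(F^2))(5,-1)\big)\ne0.$$

Restriction to the plane $x=t$ gives a surjection $I_L^2/I_C^2\to I_Z^2/(F^2)$ of sheaves supported on a curve. As $H^1$ is right exact on such sheaves, $H^1((I_L^2/I_C^2)(-1,5,-1))\ne0$.

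Finally, $(\mathcal O_X/I_L^2)(-1,5,-1)$ is acyclic, since its direct image on the first factor is $\mathcal O(-1)^6$. As $2D_0-h=(-1,5,-1)$, this proves (2).

(3) By (1) and (6), $\mathcal O_Y(D_0-h)$ is acyclic. Adjunction gives $\omega_\Sigma=\mathcal O_\Sigma(-\Gamma)$ and $\omega_Y=\mathcal O_Y(2L)$. We must therefore trivialize
$$\mathcal N=\omega_Y(2h-2D_0)=\mathcal O_Y(2L)\otimes\mathcal O(2,-4,2).$$

The curve $\Gamma$ is the fibre product of the degree two maps $y\mapsto[y:1+y^2]$ and $z\mapsto[-z:t(1+z^2)]$. Hence $\mathcal O_\Gamma(2,0)\cong\mathcal O_\Gamma(0,2)$.

Put $o=(0,\infty)$. The divisors $\{y=0\}$, $\{z=\infty\}$ and $\{y+tz=0\}$ have classes $(1,0)$, $(0,1)$ and $(1,1)$. They cut on $\Gamma$ the divisors
$$p_0+o,\qquad o+p_\infty,\qquad p_0+3p_\infty.$$
For the last one, use $F(-tz,z)=(1-t^2)z$, regarded as a form of degree four. Adding the first and third divisors and subtracting the second gives $\mathcal O_\Gamma(2Z)\cong\mathcal O_\Gamma(2,0)$. Thus $\mathcal N|_\Gamma\cong\mathcal O_\Gamma(-2,2)$ is trivial.

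The bundle $\mathcal N$ has degree zero on each line of $L$. The kernel of $\mathcal N\to\mathcal N|_\Gamma$ is filtered by $\mathcal N|_L(-\Gamma)$ and $\mathcal N|_L(-\Gamma-L)$. These have degrees $-1$ and $0$ on each line, so the kernel has no $H^1$. A trivializing section on $\Gamma$ therefore lifts to $Y$. The lift is nonzero at a point of each line, so it vanishes nowhere.

(4) Since $C$ is reduced and connected and $h_i\cdot C>0$ for all $i$, we have $H^0(\mathcal O_C(-h_S))=0$ for $S\ne\emptyset$. Formula (1) gives the first equality. For the second, pull back the first sequence in (6), and note that $f^{-1}(L)$ is the product of $\mathbb P^1$ with a scheme of length $2rs$. ∎

## 4. Obstructed bundles and the proof of Theorem B

Fix $\kappa$ and positive integers $n,r,s$ such that
$$\rho:=k_2-2ns\ge0,\qquad a_1:=k_1-4rs-3r\rho\ge0,\qquad a_3:=k_3-2nr\ge0.\tag{7}$$
Put $D=3rh_2$. For $t^3\ne t$ and a product cover $f$ of type $(n,r,s)$, consider a disjoint union
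$$Y=f^{-1}(Y_t)\sqcup R.\tag{8}$$
Here $R$ is a disjoint union of

- $a_1$ lines of class $e_1$,
- $a_3$ lines of class $e_3$, and
- $\rho$ translates under $GL_2^3$ of the smooth rational curve $\{(y^{3r},y,0)\}$, of class $3re_1+e_2$.

Since $GL_2^3$ acts transitively on the threefold $X$, general translates of curves are disjoint from each other and from any fixed curve. So such an $R$ exists for every $t$ and $f$, in any characteristic.

The divisor $D-h$ has degree $-1$ on each component of $R$. Hence $Y$ is $D$-admissible. Since $[f^{-1}(Y_t)]=(4rs,2ns,2nr)$, we have $[Y]=\kappa$.

**Proposition 4.1.** Every bundle associated with a curve (8) lies on a generically smooth component of $MI^\circ(\kappa)$ of dimension $4k-3$.

*Proof.* The construction is defined over $\mathbb Z$. Its parameters are $t$, the coefficients of the three pairs of binary forms defining $f$, and one element of $GL_2^3$ for each component of $R$. We require $t^3-t$, the resultants and the determinants to be invertible, and the curves to be disjoint. This defines an open subscheme $B$ of an affine space over $\mathbb Z$. It has points over $\overline{\mathbb F}_2$.

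The family (8) over $B$ is flat, because it is locally cut out by two equations and has one-dimensional fibres. By Proposition 3.1, its geometric fibres are admissible and $h^0(\mathcal O_Y)$ is constant. Let $V\to B$ be the vector bundle of Lemma 2.4. Then $V$ is integral and $V_{\mathbb C}$ is irreducible.

Consider the open subset of $V$ where $E$ is locally free and $\mathcal End\,E(-h)$ is acyclic. By Lemmas 2.2 and 2.3, it contains a point of characteristic $2$. It therefore contains the generic point of $V$, and so it gives a dense open subset of $V_{\mathbb C}$.

The associated bundles are parametrized by another dense open subset of $V_{\mathbb C}$. Its image in $MI^\circ(\kappa)$ is irreducible. By Lemma 2.1, this image contains a smooth point of $MI^\circ(\kappa)$ of local dimension $4k-3$. The whole image lies in the unique component through that point. ∎

**Proposition 4.2.** There is an absolute constant $c_0$ such that every bundle $E$ associated with a curve (8) with $t=1/2$ satisfies
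$$h^2(\mathcal End\,E)\ge(n-1)(r-1)(s-1),\qquad h^1(\mathcal End\,E)\le c_0\,nrs+6r+4k.$$

*Proof.* Since $Y$ is lci, the symmetric square of (5) gives
$$0\to E(-D)\to S^2E\to I_Y^2(2D)\to0.$$
By (5), $H^3(E(-D))=H^0(E(D-2h))^*=0$. Also $S^2E$ is a direct summand of $\mathcal End\,E$, and $\mathcal O(2D)$ has no higher cohomology. Therefore
$$h^2(\mathcal End\,E)\ge h^2(I_Y^2(2D))=h^1\big((\mathcal O_X/I_Y^2)(2D)\big).$$

Put $\mathcal G=(\mathcal O_X/I^2_{C_{1/2}})(2D_0)$. As $Y$ contains $f^{-1}(C_{1/2})$, the sheaf $(\mathcal O_X/I_Y^2)(2D)$ surjects onto $f^*\mathcal G$. By (1),
$$h^1(f^*\mathcal G)=h^1(\mathcal G\otimes f_*\mathcal O)\ge(n-1)(r-1)(s-1)\,h^1(\mathcal G(-h)).$$
Proposition 3.1(2) now gives the first inequality.

For the second, put $\beta(Y)=h^0(\mathcal O_Y)+h^0(N_Y)+h^0(\det N_Y)$. From (5) we obtain
$$\begin{aligned}
h^1(E\otimes E)&\le h^1(E(-D))+h^1(E\otimes I_Y(D)),\\
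h^1(E(-D))&\le h^1(\mathcal O(-2D))+h^1(I_Y)\le6r+h^0(\mathcal O_Y),\\
h^1(E\otimes I_Y(D))&\le h^0(N_Y)+h^1(E(D))\le h^0(N_Y)+h^0(\mathcal O_Y(2D)).
\end{aligned}$$
Thus $h^1(\mathcal End\,E)\le6r+\beta(Y)$.

Set $c_0=\beta(Y_{1/2})$. By (1) and (2), $\beta(f^{-1}(Y_{1/2}))\le c_0\,nrs$. A smooth rational curve of degree $e$ in $X$ has globally generated normal bundle of degree $2e-2$, so for it $\beta=1+2e+(2e-1)=4e$. Hence $\beta(R)\le4k$, and the second inequality follows. ∎

**Proof of Theorem B.** Permute the factors so that $k_1\ge k_3\ge k_2$. Take $r=s=2$ and $n=\lfloor k_2/4\rfloor\ge2$. Then $0\le\rho\le3$ and $a_3\ge0$, and (7) reduces to $k_1\ge16+6\rho$. This holds under either hypothesis.

Let $E$ be associated with a curve (8) with $t=1/2$. By Proposition 4.1, it lies on a generically smooth component of dimension $4k-3$. By Proposition 4.2 and (3), its tangent space has dimension greater than $4k-3$. So $E$ is a singular point of $MI^\circ(\kappa)$. ∎

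## 5. Large families and the proof of Theorem A

Suppose that (7) holds with $n=2j$ even. Let $g$ be a product cover of type $(j,r,s)$, and put
$$f=\sigma\circ g,\qquad\sigma(x,y,z)=\left(\tfrac12+(x-\tfrac12)^2,\ y,\ z\right).$$

**Proposition 5.1.** For this $f$ and $t=1/2$, every bundle $E$ associated with (8) lies on a component of $MI^\circ(\kappa)$ of dimension at least $jrs$.

*Proof.* **Step 1: the curve is a double structure.** The surface $\sigma^{-1}(\Sigma)$ contains $L$ and is smooth along it. Its fibre over $x=1/2$ is $\Gamma_{1/2}$. As Cartier divisors on this surface,
$$\sigma^{-1}(Y_{1/2})=2\Gamma_{1/2}+2L=2C_{1/2}.$$
Put $C'=g^{-1}(C_{1/2})$, $I=I_{C'}$ and $Y'=f^{-1}(Y_{1/2})$. Since $g$ is flat, locally there is a regular sequence $u,v$ with
$$I=(u,v),\qquad I_{Y'}=(u,v^2).\tag{9}$$
By Proposition 3.1, $\mathcal O_{C'}(D-h)$ is acyclic and $h^0(\mathcal O_{C'})=1$.

**Step 2: a large vector space.** Let $C''$ be the curve defined by $I^2$. It is Cohen–Macaulay because $C'$ is lci. Put
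$$W=H^0(\omega_{C''}(2h-2D)).$$
With $\mathcal G$ as in Proposition 4.2, we have $\mathcal O_{C''}(2D)=g^*\mathcal G$. Apply Serre duality, formula (1) for $g$, the inequalities (2), and Proposition 3.1(2). This gives
$$\dim W=h^1\big((g^*\mathcal G)(-2h)\big)=\sum_Sm_S\,h^1(\mathcal G(-2h+h_S))\ge jrs\cdot h^1(\mathcal G(-h))\ge jrs.\tag{10}$$

**Step 3: admissible curves from $W$.** Recall that the dualizing sheaf of a Cohen–Macaulay subcurve of $C''$ is the subsheaf of $\omega_{C''}$ annihilated by the ideal of that subcurve. Let $M=\omega_{C'}(2h-2D)$, a line bundle on $C'$. Each $\tau\in W$ defines a map
$$\nu_\tau\colon I/I^2\to M,\qquad a\mapsto a\tau.$$
Let $W^\circ\subset W$ be the open set where $\nu_\tau$ is surjective. For $\tau\in W^\circ$, let $Y^\tau$ be the curve with ideal $\ker(I\to M)$. There is an exact sequence
$$0\to M\to\mathcal O_{Y^\tau}\to\mathcal O_{C'}\to0.\tag{11}$$
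The same construction with the tautological section over $W^\circ$ shows that the curves $Y^\tau$ form a flat family.

We claim that $Y^\tau$ is $D$-admissible. Locally, choose generators $u,v$ of $I$ such that $\nu_\tau(u)=0$ and $\nu_\tau(v)$ generates $M$. Then $I_{Y^\tau}=(u,v^2)$, so $Y^\tau$ is lci. This ideal annihilates $\tau$, so $\tau$ is a section of the line bundle $\omega_{Y^\tau}(2h-2D)$.

Write $\tau=a\gamma$ locally, with $\gamma$ a generator of that line bundle. The subsheaf annihilated by $I$ is $M$, and it is generated by $v\gamma$. Hence $v\tau$ generates $M$ if and only if $a$ is a unit. Thus $\tau$ trivializes $\omega_{Y^\tau}(2h-2D)$.

Moreover, $M(D-h)=\omega_{C'}(h-D)$ is Serre dual to $\mathcal O_{C'}(D-h)$, so it is acyclic. By (11), $\mathcal O_{Y^\tau}(D-h)$ is acyclic. This proves the claim.

Now let $\tau_0$ be a trivializing section of $\omega_{Y'}(2h-2D)$, which exists because $Y'$ is admissible. By (9), $Y'\subset C''$, so $\tau_0\in W$. The same local calculation shows that $\tau_0\in W^\circ$ and $Y^{\tau_0}=Y'$. In particular, $W^\circ$ is dense in $W$.

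**Step 4: counting moduli.** All the curves $Y^\tau$ have the same support, so they are disjoint from $R$. Since $h^0(\mathcal O_{C'})=1$, the sequence (11) shows that $h^0(\mathcal O_{Y^\tau})=1+h^0(M)$ is independent of $\tau$. Call this number $\ell$.

Apply Lemma 2.4 to the family $Y^\tau\sqcup R$ over $W^\circ$, and let $V^\circ\subset V$ be the dense open set of associated bundles. It is irreducible, and by (4)
$$\dim V^\circ\ge\dim W+\ell+6r-1.$$
The image of the classifying map $V^\circ\to MI^\circ(\kappa)$ contains $E$.

By Lemma 2.3(3), a bundle in the image determines $Y^\tau$, and determines the extension class up to a scalar. Given the curve $Y^\tau$, the element $\tau$ lies in the $\ell$-dimensional subspace $H^0(\omega_{Y^\tau}(2h-2D))$ of $W$. So the fibres of the classifying map have dimension at most $\ell+1$. By (10), the image has dimension at least $\dim W+6r-2\ge jrs$. ∎

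For example, take $j=r=s=m$. Then $MI^\circ(4m^2,4m^2,4m^2)$ has a component of dimension at least $m^3$, whereas $4k-3=48m^2-3$. This space is therefore reducible for all $m\ge48$.

**Proof of Theorem A.** The hypothesis $2k\le d\le P/20$ forces all $k_i$ to be positive. Put
$$\lambda=\frac{9d}2,\qquad r=\left\lfloor\frac\lambda{k_2}\right\rfloor,\qquad s=\left\lceil\frac\lambda{k_3}\right\rceil,\qquad j=\left\lfloor\frac{k_2}{4s}\right\rfloor,\qquad n=2j.$$
Then $9k\le\lambda\le9P/40$. Hence $r,s\ge1$ and
$$rs\le\frac{\lambda^2}{k_2k_3}\left(1+\frac{k_3}\lambda\right)\le\frac{81}{1600}\cdot\frac{10}9\,k_1<\frac{k_1}{16}.$$

We check (7). First, $0\le\rho=k_2-4js<4s$. Next, $4rs+3r\rho<16rs<k_1$. Finally, $2nr=4jr\le k_2r/s\le\lambda/s\le k_3$.

We also have
$$\frac{9d}8\ge\frac{rk_2}4\ge jrs\ge\frac{rk_2}4-rs\ge\frac{\lambda-k_2}4-\frac{k_1}{16}\ge\frac{9d}8-\frac k4\ge d.$$
In particular, $j\ge1$.

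Let $E$ be as in Proposition 5.1. It lies on a component $\mathcal M$ with $\dim\mathcal M\ge jrs\ge d$. By Proposition 4.2,
$$\dim\mathcal M\le h^1(\mathcal End\,E)\le(2c_0+6)\,jrs+4k\le(3c_0+9)\,d.$$
By Proposition 4.1, $E$ also lies on a generically smooth component of dimension $4k-3$. The theorem follows with $c=3c_0+9$. ∎

## 6. Proof of Theorem C

We may assume $k_1=0$. The space $MI(\kappa)$ is non-empty by [AM1]. Let $\pi\colon X\to\mathbb P^1$ be the first projection, with fibres $Q_x$. For $E\in MI(\kappa)$, write $E_x=E|_{Q_x}$.

**Smoothness.** Since $H^0(E(0,-1,-1))=H^1(E(-h))=0$, we have $H^0(E_x(-1,-1))=0$ for every $x$. By Serre duality, $H^2(E_x)=0$. As $c_2(E_x)=k_1=0$, we have $\chi(E_x)=2$, so $E_x$ has a nonzero section.

Let $A=(a,b)$ be the class of the divisorial part of its zero scheme. Then $a,b\ge0$, and $ab=0$ because $H^0(E_x(-1,-1))=0$. The induced section of $E_x(-A)$ vanishes nowhere, since $c_2(E_x(-A))=2ab=0$. As $H^1(\mathcal O_Q(2A))=0$, we conclude that
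$$E_x\cong\mathcal O(A)\oplus\mathcal O(-A),\qquad A=(a,0)\text{ or }(0,a),\quad a\ge0.\tag{12}$$
Thus $\mathcal End\,E_x(-1,-1)$ is acyclic for every $x$, and so $\mathcal End\,E(-h)$ is acyclic. By Lemma 2.1, $MI(\kappa)$ is smooth of pure dimension $4k-3$.

The same lemma gives $H^2(\mathcal End\,E(-h_1))=0$. Hence the restriction map
$$H^1(\mathcal End\,E)\to H^1(\mathcal End\,E_x)\tag{13}$$
is surjective for every $x$.

**The general member of a component.** Universal families exist étale locally on the moduli space [HL, Ch. 4]. Choose an irreducible variety $T$, étale over a given component, carrying such a family. View it as a family of bundles on $Q$ parametrized by $\mathbb P^1\times T$. By (13), its Kodaira–Spencer map $\delta$ is surjective at every point.

For $a\ge1$, let $T_A\subset\mathbb P^1\times T$ be the reduced, locally closed locus where the bundle has type $A$ in (12). By Grauert's theorem, an isomorphism with $\mathcal O(A)\oplus\mathcal O(-A)$ at a point of $T_A$ extends to a neighbourhood in $T_A$. So $\delta$ kills the tangent spaces of $T_A$, and
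$$\operatorname{codim}T_A\ge h^1(\mathcal O_Q(-2A))=2a-1.$$

Consequently, for the bundle $E$ at a general point of $T$, the restriction $E_x$ is trivial except at finitely many points $x_i$, where its type $A_i$ is $(1,0)$ or $(0,1)$. By generic smoothness, $T_{A_i}\to T$ is étale at these points. So $\partial_x$ and the tangent space of $T_{A_i}$ together span the tangent space of $\mathbb P^1\times T$. Since $\delta$ is surjective, $\delta(\partial_x)\ne0$ at each $x_i$.

Consider the elementary transformation
$$E'=\ker\Big(E\to\bigoplus_i\mathcal O_{Q_{x_i}}(-A_i)\Big).$$
Its restriction to $Q_{x_i}$ is the extension of $\mathcal O(A_i)$ by $\mathcal O(-A_i)$ with class $\delta(\partial_x)\in H^1(\mathcal O_Q(-2A_i))$. Indeed, put $w=x-x_i$ and choose local frames of $E$ adapted to (12). The transformation multiplies the second frame vector by $w$, so it changes transition matrices by
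$$\begin{pmatrix}\alpha&w\beta\\w\gamma&\epsilon\end{pmatrix}\longmapsto\begin{pmatrix}\alpha&w^2\beta\\\gamma&\epsilon\end{pmatrix}.$$
The nonsplit extension is the Euler sequence. So $E'$ is trivial on every fibre of $\pi$, and $E'=\pi^*G^\vee$ for a rank two bundle $G$ on $\mathbb P^1$.

Dualizing and using $E^\vee\cong E$, we obtain
$$0\to E\to\pi^*G\to\bigoplus_i\mathcal O_{Q_{x_i}}(A_i)\to0.\tag{14}$$
Comparing Chern characters shows that $k_3$ of the $A_i$ equal $(1,0)$, that $k_2$ of them equal $(0,1)$, and that $\deg G=k$.

**Irreducibility and unirationality.** For $m\ge0$, let $U_m$ parametrize the following data:

- an extension $0\to\mathcal O(-m)\to G\to\mathcal O(k+m)\to0$ on $\mathbb P^1$;
- distinct points $x_1,\dots,x_k$, with $A_i=(1,0)$ for $i\le k_3$ and $A_i=(0,1)$ otherwise;
- linear isomorphisms $G_{x_i}\to H^0(\mathcal O_Q(A_i))$.

This is an irreducible rational variety. The kernels in (14) form a flat family over it, so an open subset of $U_m$ maps to $MI(\kappa)$. Every $G$ occurring for $m$ also occurs for $m+1$, and every rank two bundle of degree $k$ occurs for large $m$.

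The closures of the non-empty images therefore form an increasing chain of irreducible closed subsets, which stabilizes for dimension reasons. By (14), its final term contains the general point of every component. Hence $MI(\kappa)$ is irreducible and is dominated by some $U_m$. ∎
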